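\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem*{LemmaA}{Lemma A}
\theoremstyle{definition}
\newtheorem{Remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\osc}{\operatorname{osc}}

\title{Strong Convergence to Markov-modulated Brownian motion\\ by a Change of Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nguyen and Peralta \cite{NP19} proved that every Markov-modulated Brownian motion (MMBM) is the almost sure limit of stochastic fluid processes which switch direction at rate $2n^2$, with an error of order $n^{-1/2}\log n$. We give a short proof of their theorem. Apart from its drift, an MMBM is a standard Brownian motion run on a random clock. A flip-flop process run on the same clock is a stochastic fluid process, and the change of time does not increase the uniform distance between the two paths.

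The proof needs only one characteristic function, a Chernoff bound and the reflection principle. It yields the slightly better rate $n^{-1/2}(\log n)^{3/4}$ on every compact interval, and it reproduces the phase process exactly.
\end{abstract}

\section{Introduction.}
\label{sec:intro}

A \emph{flip-flop} process of rate $\lambda>0$ describes a particle that moves on the line at speed $\sqrt\lambda$ and reverses its direction at rate $\lambda$. Identifying the signs $\pm$ with the numbers $\pm1$, its position is
\begin{equation}\label{eq:flipflop}
F(t)=\sqrt\lambda\int_0^t\varphi(s)\,\dd s,\qquad t\ge0,
\end{equation}
where $\varphi$ is a Markov jump process on $\{+,-\}$ that starts from the uniform distribution and leaves each state at rate $\lambda$. The model, also called the telegraph or uniform transport process, goes back to \cite{Gol51,Kac74}. Griego, Heath and Ruiz-Moncayo \cite{GHR71} used the Skorokhod embedding to realise flip-flops that converge \emph{strongly} to a standard Brownian motion, that is, almost surely and uniformly on compact intervals. Rates of strong convergence were obtained in \cite{GG80,CH88}.

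Now let $\mathcal J=\{J(t)\}_{t\ge0}$ be a Markov jump process on a finite set $\mathcal S$, with initial distribution $\boldsymbol p$ and intensity matrix $Q$, and let $\mathcal B=\{B(t)\}_{t\ge0}$ be an independent standard Brownian motion. Given $\mu_i\in\mathbb R$ and $\sigma_i>0$ for $i\in\mathcal S$, put
\begin{equation}\label{eq:MMBM}
R(t)=\int_0^t\mu_{J(s)}\,\dd s+\int_0^t\sigma_{J(s)}\,\dd B(s),\qquad t\ge0.
\end{equation}
The pair $(\mathcal R,\mathcal J)$ is a \emph{Markov-modulated Brownian motion} (MMBM) with level $\mathcal R=\{R(t)\}_{t\ge0}$ and phase $\mathcal J$. A pair of the same form without the Brownian term is a \emph{stochastic fluid process} (SFP). Latouche and Nguyen \cite{LN15} showed that every MMBM is a weak limit of SFPs. The strong version is due to Nguyen and Peralta, and our purpose is to give a simpler proof of it. We write $\pi_2$ for the projection of $\{+,-\}\times\mathcal S$ onto $\mathcal S$.

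\begin{theorem}[{\cite[Theorem 1.1]{NP19}}]\label{th:strong}
Let $\boldsymbol p$, $Q$, $\{\mu_i\}$ and $\{\sigma_i>0\}$ be given. One can define, on a single probability space, an MMBM $(\mathcal R,\mathcal J)$ with these parameters and SFPs $(\mathcal R^n,\mathcal J^n)$, $n\ge1$, with phases in $\{+,-\}\times\mathcal S$, so that for every $T\ge0$
\[
\lim_{n\to\infty}\sup_{0\le s\le T}|R(s)-R^n(s)|=0
\quad\text{and}\quad
\lim_{n\to\infty}\pi_2(J^n(T))=J(T)\qquad\text{a.s.}
\]
\end{theorem}

As in \cite{NP19}, this follows from a quantitative statement. A rate in $n$ has a meaning only once the switching rate of $\mathcal J^n$ is specified. In \cite{NP19} it is $\lambda_n:=2n^2$, and we do not exceed this value. Let $\sigma_{\max}:=\max_i\sigma_i$ and $\varepsilon_n:=n^{-1/2}(\log n)^{3/4}$.

\begin{theorem}\label{th:rate}
The processes of Theorem \ref{th:strong} can be chosen so that the first coordinate of $\mathcal J^n$ switches at rate at most $2n^2$ in every state, and the following hold.
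\begin{itemize}
\item[(i)] For all $T\ge0$ and $q>0$, with $\alpha:=7\sigma_{\max}(\lceil T\rceil+1)^{1/4}(q+3)^{3/4}$,
\begin{equation}\label{eq:rate}
\PP\Big(\sup_{0\le s\le T}|R(s)-R^n(s)|>\alpha\varepsilon_n\Big)=o(n^{-q})\quad\text{as }n\to\infty.
\end{equation}
\item[(ii)] $\pi_2(J^n(t))=J(t)$ for all $n\ge1$ and $t\ge0$.
\end{itemize}
\end{theorem}

Theorem \ref{th:strong} is obtained by taking $q=2$ and applying the Borel--Cantelli lemma for each integer $T$. Theorem \ref{th:rate} also contains \cite[Theorem 1.2]{NP19}, which asserts for $T<1$ the bound \eqref{eq:rate} with $n^{-1/2}\log n$ in place of $\varepsilon_n$ and, in place of (ii), that
\begin{equation}\label{eq:local}
\lim_{\rho\downarrow0}\,\limsup_{n\to\infty}\,\sup_{s\ge0,\ |s-T|<\rho}\mathbf 1\{\pi_2(J^n(s))\ne J(s)\}=0\qquad\text{a.s.}
\end{equation}

\begin{Remark}
The proof in \cite{NP19} observes $\mathcal R$ on nested Poisson grids that contain the jumps of $\mathcal J$, and applies the Wiener--Hopf factorisation between observations. It then needs a lemma on the observed phases, bounds on high Erlang moments, a tail bound for the MMBM and a separate argument for \eqref{eq:local}. We need none of these, because a change of time removes the modulation before anything is estimated.

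Several ingredients are borrowed. The coupling of a flip-flop with a \emph{standard} Brownian motion is that of Nguyen and Peralta \cite{NP20}, an explicit form of the construction in \cite{GHR71}; see also \cite[Section 2]{LNP19}. The plan of comparing two sequences of epochs and then using the continuity of Brownian paths comes from \cite{GHR71,GG80} and is followed in \cite{NP19}. The representation of an MMBM as a time-changed Brownian motion is classical, and serves in the appendix of \cite{NP19} to prove a tail bound.

The step that we have not found in the literature is to run the flip-flop on the clock of the MMBM. The earlier passages from standard to modulated processes that we know of integrate against the flip-flop instead. Errors then accumulate at the jumps of the phase, which costs a factor $\log\lambda$ in \cite{LNP19} and a factor $\lambda^{\epsilon}$, $\epsilon>0$, in the more general setting of \cite{NP21}. The change of time loses nothing.
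\end{Remark}

Section \ref{sec:construction} defines the processes, and Section \ref{sec:rate} proves Theorem \ref{th:rate} using two textbook inequalities, which are derived in the Appendix. No result from the papers above is assumed there. Our SFPs differ from those of \cite{NP19}, so we add in Section \ref{sec:application} that the same estimate applies to theirs.

\section{Construction of $\{(\mathcal R^n,\mathcal J^n)\}_{n\ge1}$.}
\label{sec:construction}

Take a probability space carrying three independent objects:
\begin{itemize}
\item the Markov jump process $\mathcal J$;
\item a standard Brownian motion $\{W(t)\}_{t\ge0}$;
\item a Poisson process of rate $1$, with epochs $0=\Gamma_0<\Gamma_1<\cdots$.
\end{itemize}

\textbf{The flip-flop.} Following \cite{NP20}, we observe $W$ at Poisson times and travel from each observed value to the next at constant speed. For $n\ge1$ let
\[
\theta^n_k:=\frac{\Gamma_k}{2\lambda_n}\quad(k\ge0),\qquad Z^n_k:=W(\theta^n_k)-W(\theta^n_{k-1})\quad(k\ge1).
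\]
The variables $Z^n_k$, $k\ge1$, are i.i.d., and
\[
\EE\big[e^{\mathrm i\xi Z^n_1}\big]=\EE\big[e^{-\xi^2\theta^n_1/2}\big]=\frac{4\lambda_n}{4\lambda_n+\xi^2},
\]
which is the characteristic function of the density $\sqrt{\lambda_n}\,e^{-2\sqrt{\lambda_n}|z|}$. Hence the sign of $Z^n_k$ is uniform and independent of $|Z^n_k|$, and $|Z^n_k|/\sqrt{\lambda_n}$ is exponential with rate $2\lambda_n$. Define
\[
\chi^n_k:=\sum_{j=1}^k\frac{|Z^n_j|}{\sqrt{\lambda_n}},\qquad
\varphi^n(t):=\operatorname{sgn}Z^n_k\ \text{ for }t\in[\chi^n_{k-1},\chi^n_k),\qquad
F^n(t):=\sqrt{\lambda_n}\int_0^t\varphi^n(s)\,\dd s,
\]
with $\chi^n_0=0$. Like the $\theta^n_k$, the $\chi^n_k$ are the epochs of a Poisson process of rate $2\lambda_n$, and $\varphi^n$ takes a fresh uniform sign at each of them. So for $v\in\{+,-\}$ and $t,h\ge0$,
\begin{equation}\label{eq:phi}
\PP\big(\varphi^n(t+h)=v\,\big|\,\varphi^n(s),\,s\le t\big)=\tfrac12\big(1+v\,\varphi^n(t)\,e^{-2\lambda_nh}\big).
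\end{equation}
Thus $F^n$ is a flip-flop of rate $\lambda_n$ as in \eqref{eq:flipflop}. By construction it is linear on each $[\chi^n_{k-1},\chi^n_k]$, and
\begin{equation}\label{eq:embed}
F^n(\chi^n_k)=W(\theta^n_k),\qquad k\ge0.
\end{equation}

\textbf{The change of time.} Let $a_i:=\sigma_i^2/\sigma_{\max}^2\in(0,1]$ and $A(t):=\int_0^ta_{J(s)}\,\dd s$. We run both $W$ and $F^n$ on the clock $A$:
\begin{align}
R(t)&:=\int_0^t\mu_{J(s)}\,\dd s+\sigma_{\max}W(A(t)),\label{eq:R}\\
R^n(t)&:=\int_0^t\mu_{J(s)}\,\dd s+\sigma_{\max}F^n(A(t)),\qquad J^n(t):=\big(\varphi^n(A(t)),J(t)\big).\label{eq:Rn}
\end{align}

\begin{Lemma}\label{lem:laws}
The pair $(\mathcal R,\mathcal J)$ is an MMBM as in \eqref{eq:MMBM}. The pair $(\mathcal R^n,\mathcal J^n)$ is an SFP with slopes $r^n(\pm,i)=\mu_i\pm\sigma_{\max}a_i\sqrt{\lambda_n}$, initial distribution $(\boldsymbol p/2,\boldsymbol p/2)$ and intensity matrix
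\begin{equation}\label{eq:generator}
\begin{bmatrix}Q-\lambda_n\Delta_a&\lambda_n\Delta_a\\ \lambda_n\Delta_a&Q-\lambda_n\Delta_a\end{bmatrix},\qquad \Delta_a:=\operatorname{diag}\{a_i:i\in\mathcal S\}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $B(t):=\int_0^ta_{J(s)}^{-1/2}\,\dd(W\circ A)(s)$, a finite sum since $\mathcal J$ is piecewise constant. Given $\mathcal J$, this process is continuous and has independent centred Gaussian increments, the one over $[s,t]$ having variance $t-s$. It is therefore a standard Brownian motion independent of $\mathcal J$. As $\sigma_ia_i^{-1/2}=\sigma_{\max}$, \eqref{eq:R} is the same as \eqref{eq:MMBM}.

A change of variable gives $F^n(A(t))=\sqrt{\lambda_n}\int_0^t\varphi^n(A(s))\,a_{J(s)}\,\dd s$, so that $R^n(t)=\int_0^tr^n(J^n(s))\,\dd s$. To find the law of $\mathcal J^n$, recall that $\varphi^n$ is independent of $\mathcal J$. Condition on the whole path of $\mathcal J$, which makes $A$ deterministic, and apply \eqref{eq:phi} between the times $A(t)$ and $A(t+h)$. Then average over $\{J(s)\}_{s>t}$ using the Markov property of $\mathcal J$. On $\{J^n(t)=(u,i)\}$ this gives
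\[
\PP\big(J^n(t+h)=(v,j)\,\big|\,J^n(s),\,s\le t\big)
=\tfrac12\,\EE\Big[\mathbf 1\{J(h)=j\}\big(1+uv\,e^{-2\lambda_nA(h)}\big)\,\Big|\,J(0)=i\Big].
\]
The right side depends only on $h$ and the two states, so $\mathcal J^n$ is a time-homogeneous Markov process. As $h\downarrow0$, it equals $Q_{ij}h+o(h)$ if $v=u$ and $j\ne i$; it equals $\lambda_na_ih+o(h)$ if $v=-u$ and $j=i$; and it is $o(h)$ if $v=-u$ and $j\neq i$. This is \eqref{eq:generator}. Finally, $\varphi^n(0)$ is uniform and independent of $J(0)$.
\end{proof}

\section{Proof of Theorem \ref{th:rate}.}
\label{sec:rate}

By \eqref{eq:generator}, the first coordinate of $\mathcal J^n$ switches at rate $\lambda_na_i\le2n^2$ in state $(\pm,i)$. Part (ii) holds by the definition \eqref{eq:Rn}.

\textbf{Proof of Part (i).} Subtracting \eqref{eq:Rn} from \eqref{eq:R} and using $A(s)\le s$, we get
\begin{equation}\label{eq:contract}
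\sup_{0\le s\le T}|R(s)-R^n(s)|\le\sigma_{\max}\sup_{0\le s\le T}|W(s)-F^n(s)|,
\end{equation}
so only the standard Brownian motion is left. Put $L:=\lceil T\rceil+1$, $c:=q+3$, $m:=2\lambda_n=4n^2$ and
\[
\delta_n:=\frac{2\sqrt{cL\log n}}{n},\qquad x_n:=\sqrt{24\,c\,\delta_n\log n}=\sqrt{48}\,L^{1/4}c^{3/4}\varepsilon_n.
\]
Note that $\sigma_{\max}x_n\le\alpha\varepsilon_n$. Let $n$ be so large that $n^{-2}\le\delta_n<1$. Write $\osc(f,I):=\sup_{s,t\in I}|f(s)-f(t)|$ and $I_k:=[k/m-2\delta_n,\,k/m+\delta_n]\cap[0,\infty)$, and consider the events
\begin{align*}
C^n&:=\big\{\max\big(|\theta^n_k-k/m|,\,|\chi^n_k-k/m|\big)>\delta_n\text{ for some }1\le k\le mL\big\},\\
D^n&:=\big\{\osc(W,I_k)>x_n\text{ for some }1\le k\le mL\big\}.
\end{align*}

Suppose that neither occurs, and let $s\in[0,T]$. Since $\chi^n_{mL}\ge L-\delta_n>T$, we have $s\in[\chi^n_{k-1},\chi^n_k)$ for some $1\le k\le mL$. Since $1/m\le\delta_n$, the points $\theta^n_{k-1},\theta^n_k,\chi^n_{k-1},\chi^n_k$ all belong to $I_k$, and hence so does $s$. By \eqref{eq:embed}, $F^n(s)$ lies between $W(\theta^n_{k-1})$ and $W(\theta^n_k)$. Therefore
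\begin{equation}\label{eq:osc}
|W(s)-F^n(s)|\le\osc(W,I_k)\le x_n.
\end{equation}

\textbf{Bounding $\PP(C^n)$ and $\PP(D^n)$.} Each of $\theta^n_k$ and $\chi^n_k$ is a sum of $k$ independent exponential variables of rate $m\ge n^2$, and $I_k$ has length at most $3\delta_n$. The union bound and Lemma A in the Appendix give
\[
\PP(C^n)\le4mL\,e^{-m\delta_n^2/(4L)}\le4mL\,n^{-c},\qquad
\PP(D^n)\le2mL\,e^{-x_n^2/(24\delta_n)}=2mL\,n^{-c}.
\]
By \eqref{eq:contract} and \eqref{eq:osc}, the probability in \eqref{eq:rate} is at most $6mL\,n^{-c}=24L\,n^{-q-1}$. This proves Theorem \ref{th:rate}, and with it Theorem \ref{th:strong}.\qed

\begin{Remark}
We do not claim that the rate $\varepsilon_n$ is optimal. Lemma \ref{lem:laws} and \eqref{eq:contract} hold for any coupling of $W$ with a flip-flop, taken independent of $\mathcal J$. Every rate for the standard Brownian motion is thus also a rate for every MMBM.
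\end{Remark}

\section{An application: The Wiener--Hopf construction.}
\label{sec:application}

This section is not used in the proofs of Theorems \ref{th:strong} and \ref{th:rate}. The SFPs built in \cite[Section 2]{NP19}, which we denote by $(\bar{\mathcal R}^n,\bar{\mathcal J}^n)$, keep an interest of their own: they preserve the phase at first passage below each level \cite[Proposition 4.1]{NP19}, a property we do not claim for ours. For $\lambda_n=2n^2$ and $n$ large, they are coupled with an MMBM $(\mathcal R,\mathcal J)$ through epochs $\bar\theta^n_k$ and $\bar\chi^n_k$ with the following properties.
\begin{itemize}
\item[(a)] $\bar\theta^n_k$ is a sum of $k$ independent exponential variables of rate $n^2$, and $\bar\chi^n_k$ is a sum of $2k$ independent exponential variables of rate $2n^2$.
\item[(b)] On $[\bar\chi^n_{k-1},\bar\chi^n_k]$, the path of $\bar{\mathcal R}^n$ falls linearly from $R(\bar\theta^n_{k-1})$ to the minimum of $\mathcal R$ over $[\bar\theta^n_{k-1},\bar\theta^n_k]$, and then rises linearly to $R(\bar\theta^n_k)$.
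\item[(c)] On $[\bar\chi^n_{k-1},\bar\chi^n_k)$ we have $\pi_2(\bar J^n(s))=J(\bar\theta^n_{k-1})$.
\end{itemize}

\begin{Proposition}
For all $T\ge0$ and $q>0$, both \eqref{eq:rate} and \eqref{eq:local} hold for $(\bar{\mathcal R}^n,\bar{\mathcal J}^n)$.
\end{Proposition}

\begin{proof}
Define $I_k$ and $C^n$ as in Section \ref{sec:rate}, now with $m=n^2$ and the barred epochs. By (a) and Lemma A(i), $\PP(C^n)\le4Ln^{-q-1}$. Outside $C^n$, each $s\in[0,T]$ lies in some $[\bar\chi^n_{k-1},\bar\chi^n_k)$ with $k\le mL$, and $I_k$ contains $s$ and $[\bar\theta^n_{k-1},\bar\theta^n_k]$. Then (b) gives $|R(s)-\bar R^n(s)|\le\osc(R,I_k)$.

The law of $\osc(R,I_k)$ can be computed from \eqref{eq:R}, which shows that
\[
\osc(R,I_k)\le3\delta_n\max_i|\mu_i|+\sigma_{\max}\osc(W,A(I_k)).
\]
The interval $A(I_k)$ is independent of $W$ and has length at most $3\delta_n$. As $\delta_n=o(\varepsilon_n)$ and $\sqrt{48}<7$, Lemma A(ii) yields $\PP(\osc(R,I_k)>\alpha\varepsilon_n)\le2n^{-c}$ for large $n$, uniformly in $k$. Summing over $k\le mL$ proves \eqref{eq:rate}.

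For \eqref{eq:local}, replace $T$ by $T+1$ in the definition of $C^n$. By the Borel--Cantelli lemma and (c), almost surely for all large $n$ and all $s\le T+1$, $\pi_2(\bar J^n(s))$ is the value of $\mathcal J$ at a time within $3\delta_n$ of $s$. The claim follows because $\mathcal J$ is almost surely constant near $T$.
\end{proof}

\section*{Appendix.}

For completeness we prove the two standard inequalities used above.

\begin{LemmaA}
\leavevmode
\begin{itemize}
\item[(i)] Let $Y$ be a sum of $k$ independent exponential variables of rate $m$. If $k\le mL$ and $0<\delta\le L$, then $\PP(|Y-k/m|>\delta)\le2e^{-m\delta^2/(4L)}$.
\item[(ii)] If $I\subset[0,\infty)$ is a closed interval of length at most $\ell$ and $x>0$, then $\PP(\osc(W,I)>x)\le2e^{-x^2/(8\ell)}$.
\end{itemize}
\end{LemmaA}

\begin{proof}
(i) For $|z|\le1/2$ we have $\log\EE[e^{z(mY-k)}]=k\sum_{j\ge2}z^j/j\le mLz^2$. Markov's inequality with $z=\pm\delta/(2L)$ bounds each of the two tails by $\exp(mLz^2-|z|m\delta)=e^{-m\delta^2/(4L)}$.

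(ii) By stationarity of increments and the reflection principle,
\[
\PP(\osc(W,I)>x)\le\PP\Big(\sup_{0\le s\le\ell}|W(s)|>x/2\Big)\le4\,\PP(W(\ell)>x/2)\le2e^{-x^2/(8\ell)},
\]
where we used $\PP(W(1)>y)\le\frac12e^{-y^2/2}$ for $y\ge0$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{CH88}
M.~Cs\"org\H{o} and L.~Horv\'ath.
Rate of convergence of transport processes with an application to stochastic differential equations.
\emph{Probab. Theory Related Fields}, 78:379--387, 1988.

\bibitem{Gol51}
S.~Goldstein.
On diffusion by discontinuous movements, and on the telegraph equation.
\emph{Quart. J. Mech. Appl. Math.}, 4:129--156, 1951.

\bibitem{GG80}
L.~G. Gorostiza and R.~J. Griego.
Rate of convergence of uniform transport processes to Brownian motion and application to stochastic integrals.
\emph{Stochastics}, 3:291--303, 1980.

\bibitem{GHR71}
R.~J. Griego, D.~Heath and A.~Ruiz-Moncayo.
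Almost sure convergence of uniform transport processes to Brownian motion.
\emph{Ann. Math. Statist.}, 42:1129--1131, 1971.

\bibitem{Kac74}
M.~Kac.
A stochastic model related to the telegrapher's equation.
\emph{Rocky Mountain J. Math.}, 4:497--509, 1974.

\bibitem{LN15}
G.~Latouche and G.~T. Nguyen.
The morphing of fluid queues into Markov-modulated Brownian motion.
\emph{Stochastic Systems}, 5:62--86, 2015.

\bibitem{LNP19}
G.~Latouche, G.~T. Nguyen and O.~Peralta.
Strong convergence to two-dimensional alternating Brownian motion processes.
arXiv:1910.06495.

\bibitem{NP19}
G.~T. Nguyen and O.~Peralta.
Rate of strong convergence to Markov-modulated Brownian motion.
arXiv:1908.11075.

\bibitem{NP20}
G.~T. Nguyen and O.~Peralta.
An explicit solution to the Skorokhod embedding problem for double exponential increments.
arXiv:2002.00361.

\bibitem{NP21}
G.~T. Nguyen and O.~Peralta.
Wong--Zakai approximations with convergence rate for stochastic differential equations with regime switching.
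arXiv:2101.03250.

\end{thebibliography}

\end{document}
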